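\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\opt}{OPT}

\begin{document}
\title{Metrical Service Systems with Multiple Servers:\\ A Short Proof by Random Scripts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a metrical service system with multiple servers, $k$ servers move in a metric space, and each request names $l$ points, one of which must be occupied. Chiplunkar and Vishwanathan proved that on uniform metric spaces a randomized algorithm can be $\mathcal{O}(k^3\log l)$-competitive. We give a half-page proof of this theorem: put all strings of $2k$ server moves in a random order, and copy the first string that has not run out. The only probability computed is that a given one of $n$ items comes first with probability $1/n$. The resulting ratio is $\mathcal{O}(k^2\log kl)$. If an additive constant is allowed it is $\mathcal{O}(k\log kl)$, which is the order of the best known bound, obtained by Hwang with multiplicative weights. The same reasoning proves the original bound for the original algorithm. We also include short self-contained proofs of the deterministic upper bound and the two-distance lower bound of Chiplunkar and Vishwanathan.
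\end{abstract}

\section{Introduction}

A metrical service system with multiple servers, or $(k,l)$-MSSMS, consists of $k$ servers in a metric space and a sequence of requests, each a set of $l$ points. Some server must stand on a point of the current request before the next request is shown, and the cost is the total distance moved. The case $l=1$ is the $k$-server problem \cite{MMS}, and the case $k=1$ is that of metrical service systems \cite{CL}. A metric space is \emph{uniform} if all nonzero distances are $1$, so that the cost is the number of moves.

Let $\opt$ be the cost of the \emph{adversary}, who serves the requests optimally from the same initial positions as the algorithm. The adversary is oblivious: it fixes the requests before any random choice is made. As in \cite{CV}, we call an online algorithm $c$-competitive if its expected cost never exceeds $c\cdot\opt$. When we allow an additive constant, we say so. A request that contains no server on its arrival is a \emph{fault}.

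\medskip\noindent
\textbf{MSSMS on uniform spaces:} Feuerstein \cite{Feu} introduced the problem, gave the deterministic Hitting Set algorithm, and showed that no deterministic ratio is below $\binom{k+l}{l}-1$. Chiplunkar and Vishwanathan \cite{CV} proved that his algorithm is within a factor $k$ of this bound. They then showed that randomization brings the ratio down to $\mathcal{O}(k^3\log l)$ for $l\geq2$ \cite[Theorem 3]{CV}. We regard this as the main theorem of their paper, and it is our subject. Their algorithm occupies a random minimum hitting set of the requests in a phase. The analysis cuts each phase into $k$ sub-phases, counts minimum hitting sets by induction, and solves a recurrence for the fault probabilities.

\medskip\noindent
\textbf{The Generalized Server Problem:} Here each server has its own space, and a request names one point in each space. For uniform spaces, Bansal et al.\ \cite{BEKN} obtained the randomized ratio $\mathcal{O}(k^3\log k)$. Bienkowski, Je\.z and Schmidt \cite{BJS} lowered it to $\mathcal{O}(k^2\log k)$ by a potential function for a game on trees. Hwang \cite{Hwa} recently showed that the answer is $\Theta(k\log k)$. His algorithm also applies to $(k,l)$-MSSMS, with ratio $(k+1)\ln(2kl)$, and his is the shortest earlier proof we know of that the ratio $\mathcal{O}(k^3\log l)$ is attainable. It keeps weights on configurations and has four lemmas: an offline solution can be made lazy; a coupling keeps the servers distributed according to the weights; the expected movement is bounded by the drop in the logarithm of the total weight; and a lazy solution retains enough weight.

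\medskip\noindent
\textbf{Following a random survivor:} Our probabilistic tool is an old one. The harmonic bound in Lemma \ref{lem_leader} underlies the algorithm of Borodin, Linial and Saks for uniform task systems \cite{BLS}. Following a random survivor among several simulated strategies is also known; see \cite{FFKRRV} and, for weighted servers, \cite{BMC}. The strings that we simulate can be read as advice strings, whose connection with randomization is studied in \cite{Mik}.

\medskip\noindent
\textbf{Our results:} Section \ref{sec_script} contains the whole of the new proof. It gives an algorithm with expected cost at most $(2+4k\ln kl)(\opt+k)$ and competitive ratio $\mathcal{O}(k^2\log kl)$. What is new is the choice of simulated strategies, namely all strings of $2k$ moves, together with phases that last until every string is exhausted. The strings are trivial to count, each costs at most $2k$ to follow, and exhausting them all costs the adversary more than $k$. The hitting sets, sub-phases and recurrence of \cite{CV} all disappear. Of the four steps in \cite{Hwa}, only the standard laziness argument remains; there are no weights, no coupling and no potential. Hwang's bound is sharper than ours, by a constant factor and by having no additive term.

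Theorem 3 of \cite{CV} names a particular algorithm, so in Section \ref{sec_hitting} we prove it for that algorithm too. The rest of Section \ref{sec_hitting} and Section \ref{sec_lower} are supplementary. They prove Theorems 1 and 5 of \cite{CV} by condensing known arguments, and we claim no new method there. None of our proofs invokes a result of \cite{CV} or \cite{Hwa}.

\section{Uniform metric spaces: The Random Script Algorithm}\label{sec_script}

Write $[n]=\{1,\ldots,n\}$, and number the points of each request from $1$ to $l$. A \emph{script} is a string of $2k$ pairs from $[k]\times[l]$. It controls $k$ imaginary servers, which at first are nowhere. Whenever a request contains none of them, the script uses up its next pair $(i,j)$ and puts its server $i$ on the $j$th point of the request. If no pair is left when one is needed, the script \emph{dies}.

The Random Script (RS) algorithm waits for its first fault and then works in phases. At the start of a phase it arranges all $(kl)^{2k}$ scripts in a uniformly random order and starts them afresh. It passes each request to all the scripts, and then copies the first living one: real server $i$ goes to where that script has its server $i$, if anywhere. If no script is left alive, the request becomes the first of a new phase.

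\begin{lemma}\label{lem_leader}
Suppose $N$ candidates are alive at first, and each dies at a time fixed in advance, or never. Arrange them in a uniformly random order, and at any time call the first living candidate the leader. The expected number of candidates that ever lead is at most $1+\ln N$.
\end{lemma}

\begin{proof}
Number the candidates from the longest-lived to the shortest-lived, breaking ties in a fixed way. Candidate $n$ can lead only if it precedes $1,\ldots,n-1$ in the random order. This has probability $1/n$, and $\sum_{n\leq N}1/n\leq1+\ln N$.
\end{proof}

\begin{theorem}\label{thm_script}
On a uniform metric space, the expected cost of RS is at most $(2+4k\ln kl)(\opt+k)$. For $l\geq2$ its competitive ratio is $\mathcal{O}(k^2\log kl)$, and hence $\mathcal{O}(k^3\log l)$.
\end{theorem}

\begin{proof}
The phases and the lifetimes of the scripts depend only on the requests. Switching to a leader and following it costs at most $2k$ in all, since each real move copies one of its pairs and no pair is copied twice. By Lemma \ref{lem_leader}, a phase costs RS at most $2k(1+2k\ln kl)$ in expectation.

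Suppose the adversary makes $c$ moves after serving the first request of a phase, up to and including its service of the first request of the next phase. Write a string of pairs that imitates it on these requests: whenever a pair is needed, take one by which the adversary serves the current request. Between two uses of server $i$ in this string, the adversary must have moved its own server $i$, since otherwise the imaginary server $i$ would already be in place. So the string has at most $k+c$ pairs. If $c\leq k$, it can be padded to a script that survives all these requests. But all scripts died, so $c>k$.

Hence there are at most $\opt/k+1$ phases, which proves the first claim. If $\opt=0$ then RS never moves. Otherwise $\opt+k\leq(k+1)\opt$, and the second claim follows, as $kl\leq l^k$ for $l\geq2$.
\end{proof}

For the generalized server problem on uniform spaces, a script needs to name only the servers. There are then $k^{2k}$ scripts, and the same proof gives the ratio $2+4k\ln k$ with an additive constant. This order is optimal by the lower bound in \cite{Hwa}.

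\section{Uniform metric spaces: The Hitting Set Algorithms}\label{sec_hitting}

This section treats the two algorithms analyzed in \cite{CV}. A \emph{hitting set} of some requests is a set of points meeting each of them.

\subsection{The randomized algorithm}

The Randomized Hitting Set (RHS) algorithm moves only on faults. Let $\tau$ be the least size of a hitting set of the requests seen in the present phase, including the newest. On a fault with $\tau\leq k$, RHS draws one of the hitting sets of size $\tau$ uniformly at random and covers it, using any $\tau$ servers. A fault with $\tau>k$ is handled instead as the first request of a new phase.

\begin{theorem}[Chiplunkar and Vishwanathan]\label{thm_rhs}
On a uniform metric space, RHS is $2k^2(1+k\ln l)$-competitive. For $l\geq2$ this is $\mathcal{O}(k^3\log l)$.
\end{theorem}

\begin{proof}
After each request, the servers hit all requests of the present phase. So a phase ends exactly when $\tau$ exceeds $k$, whatever the random choices, and the adversary moves at least once per completed phase. If $\opt=0$ then RHS never moves, and otherwise there are at most $\opt+1\leq2\opt$ phases. A draw costs at most $k$. It is therefore enough to fix a phase and $s\in[k]$, and to bound the expected number of draws with $\tau=s$ by $1+s\ln l$.

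Take as candidates the minimum hitting sets at the moment $\tau$ reaches $s$, if it does. Each candidate $H$ can be imitated as before: go through the requests of the phase up to that moment, and whenever one misses the points collected so far, collect a point of $H$ from it and record that point's number in the request. By minimality all of $H$ is collected. The record is a string in $[l]^s$ that determines $H$, so there are at most $l^s$ candidates.

Let a candidate die when it misses a request. While $\tau=s$, RHS draws uniformly from the living candidates, and it draws again only after its last choice has died. We may generate these draws by taking the current leader in one random order, because learning which member of a set comes first leaves the relative order of the other members uniform. Lemma \ref{lem_leader} now gives the bound $1+s\ln l$.
\end{proof}

\subsection{The deterministic algorithm}

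Feuerstein's Hitting Set (HS) algorithm differs from RHS in two ways: only the faults of the phase have to be hit, and the minimum hitting set is chosen arbitrarily. The analysis in \cite{CV} quotes the skew Bollob\'as theorem. We apply the polynomial from Blokhuis's proof of that theorem \cite{Blo} directly, much as \cite{BEKN} does for generalized servers.

\begin{theorem}[Chiplunkar and Vishwanathan]\label{thm_hs}
On a uniform metric space, the competitive ratio of HS is at most $k\left(\binom{k+l}{l}-1\right)$.
\end{theorem}

\begin{proof}
Label the points that occur by distinct real numbers. Let $A_1,\ldots,A_r$ be the faults of a phase, and put
\[f_j(x_1,\ldots,x_k)=\prod_{i=1}^k\prod_{a\in A_j}(x_i-a)\quad(j\leq r),\qquad f_{r+1}=1.\]
Let $b_j\in\mathbb{R}^k$ list the server positions when $A_j$ arrives, and let $b_{r+1}$ list them after $A_r$ is served. Then $f_j(b_j)\neq0$, while $f_j(b_t)=0$ for $t>j$. Thus $f_1,\ldots,f_{r+1}$ are linearly independent. They are symmetric, with degree at most $l$ in each variable. The space of such polynomials has a basis indexed by the multisets of $k$ exponents from $\{0,\ldots,l\}$, so $r+1\leq\binom{k+l}{l}$.

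The phase costs HS at most $kr$. The adversary must move by the time it serves the first fault of HS. It must move again between serving the first faults of any two consecutive phases. So $\opt$ is at least the number of phases containing a fault.
\end{proof}

\section{General metric spaces: The lower bound}\label{sec_lower}

We keep the construction of \cite{CV}, which uses the averaging method of \cite{MMS}. The accounting becomes shorter when the offline configurations are indexed by requests and costs are compared one phase at a time. We take $l\geq2$, since for $l=1$ the expression below is the classical bound $k$ of \cite{MMS}.

\begin{theorem}[Chiplunkar and Vishwanathan]\label{thm_lower}
Let $l\geq2$ and $h=\binom{k+2l-1}{k}-\binom{k+l-1}{k}$. On some metric space with two nonzero distances, every deterministic algorithm for $(k,l)$-MSSMS has ratio greater than $h$, even if an additive constant is allowed.
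\end{theorem}

\begin{proof}
Take $l$ clusters, each a copy of $[k+1]$, with distance $1$ inside a cluster and $D=2lh+1$ between clusters. Postponing moves never increases cost, so we may assume that the online algorithm answers a fault by moving just one server, onto the request. Always request the lowest unoccupied point of every cluster, and regard the request as a vector in $[k+1]^l$. Its \emph{type} is $\kappa=(k_1,\ldots,k_l)$, where $k_i$ online servers are in cluster $i$ when it arrives. A request of type $\kappa$ lies in $Q_\kappa=\prod_i[k_i+1]$.

For $q\in Q_\kappa$, let $Y_\kappa(q)$ be the configuration occupying $[k_i+1]\setminus\{q_i\}$ in each cluster $i$. It serves every request of type $\kappa$ except $q$. The \emph{home} of $\kappa$ is the configuration occupying $[k_i]$ in each cluster $i$. It serves every request of any other type $\kappa'$, because $k'_i+1\leq k_i$ for some $i$.

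Station $|Q_\kappa|-1$ offline algorithms at the home of each type $\kappa$. There are $\binom{k+l-1}{k}$ types. Also $\sum_\kappa|Q_\kappa|=\binom{k+2l-1}{k}$, since splitting each $k_i$ in two writes $k$ as an ordered sum of $2l$ nonnegative integers. So there are $h$ offline algorithms.

A phase is a maximal run of requests of one type $\kappa$, say $m$ of them. Only the algorithms of type $\kappa$ need to move in it, and they use the cheaper of two plans.
\begin{enumerate}
\item Spread out over the configurations $Y_\kappa(q)$ with $q$ different from the first request. When the request changes from $q$ to $q'$, the algorithm at $Y_\kappa(q')$ moves to $Y_\kappa(q)$. This costs $1$, because the online move affected only one cluster. Return home at the end. The total is at most $m-1+2lh$.
\item Spend the phase at the home of another type, and return. The total is at most $K=2kDh$.
\end{enumerate}
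In any phase but the last, the online algorithm pays $m-1+D$. If the offline total is $c$, this is at least $c+1\geq(1+1/K)c$. The initial stationing and the last phase cost the offline algorithms at most $2K$ together. The online cost is therefore at least $(1+1/K)(h\cdot\opt-2K)$. It also grows without bound, as every request is a fault. Hence the ratio is at least $(1+1/K)h>h$.
\end{proof}

\section{Open Problems}

On uniform spaces, \cite{CV} gives the randomized lower bound $\Omega(\log kl)$, a factor $k$ below the upper bound $\mathcal{O}(k\log kl)$. RS is charged for about $k$ moves at every change of leader, which may be wasteful when $l$ is small.

\begin{problem}
Determine the order of the randomized competitive ratio of $(k,2)$-MSSMS on uniform metric spaces.
\end{problem}

Theorem \ref{thm_hs} is the only result above whose proof goes beyond counting.

\begin{problem}
Prove Theorem \ref{thm_hs} without linear algebra.
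\end{problem}

\begin{thebibliography}{99}

\bibitem{BEKN}
Nikhil Bansal, Marek Eli\'a\v{s}, Grigorios Koumoutsos, and Jesper Nederlof.
Competitive algorithms for generalized $k$-server in uniform metrics.
In \emph{SODA}, 2018. arXiv:1707.04519.

\bibitem{BJS}
Marcin Bienkowski, {\L}ukasz Je\.z, and Pawe{\l} Schmidt.
Slaying Hydrae: Improved bounds for generalized $k$-server in uniform metrics.
In \emph{ISAAC}, 2019. arXiv:1810.00580.

\bibitem{BMC}
Adithya Bijoy, Ankit Mondal, and Ashish Chiplunkar.
Weighted $k$-server admits an exponentially competitive algorithm.
In \emph{SODA}, 2026.

\bibitem{Blo}
Aart Blokhuis.
Solution of an extremal problem for sets using resultants of polynomials.
\emph{Combinatorica}, 10(4):393--396, 1990.

\bibitem{BLS}
Allan Borodin, Nathan Linial, and Michael Saks.
An optimal on-line algorithm for metrical task system.
\emph{Journal of the ACM}, 39(4):745--763, 1992.

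\bibitem{CV}
Ashish Chiplunkar and Sundar Vishwanathan.
Metrical service systems with multiple servers.
arXiv:1206.5392, 2012. Journal version in \emph{Algorithmica}, 2015. Theorem numbers refer to the arXiv version.

\bibitem{CL}
Marek Chrobak and Lawrence Larmore.
The server problem and on-line games.
In \emph{On-Line Algorithms}, DIMACS Series, volume 7, pages 11--64, 1992.

\bibitem{Feu}
Esteban Feuerstein.
Uniform service systems with $k$ servers.
In \emph{LATIN}, LNCS 1380, pages 23--32, 1998.

\bibitem{FFKRRV}
Amos Fiat, Dean Foster, Howard Karloff, Yuval Rabani, Yiftach Ravid, and Sundar Vishwanathan.
Competitive algorithms for layered graph traversal.
\emph{SIAM Journal on Computing}, 28(2):447--462, 1998.

\bibitem{Hwa}
Junho Hwang.
Tight bounds for randomized generalized $k$-server on uniform metrics.
arXiv:2610.37192, 2026.

\bibitem{MMS}
Mark Manasse, Lyle McGeoch, and Daniel Sleator.
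Competitive algorithms for on-line problems.
In \emph{STOC}, pages 322--333, 1988.

\bibitem{Mik}
Jesper W. Mikkelsen.
Randomization can be as helpful as a glimpse of the future in online computation.
arXiv:1511.05886, 2015.

\end{thebibliography}
\end{document}
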